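\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Cinf}{\mathscr{C}^\infty}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\dd}{\mathrm{d}}

\title{Every Star Product is Induced by a Drinfel'd Twist}
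\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many star products, among them all those on the symplectic $2$-sphere, cannot be obtained from a Drinfel'd twist on an enveloping algebra. We show that no obstruction remains once the Hopf algebra is allowed to be noncocommutative. The functions on any manifold $M$ carry a canonical action of a connected Hopf algebra $\HH_M$, and every star product on $M$ is induced by a twist on $\HH_M$, which is unique up to gauge equivalence. Moreover, one twist on one Hopf algebra induces all natural star products in a given dimension. Differential deformations of vector bundles as bimodules, and of the de Rham complex, are twist deformations as well. On a symplectic manifold a vector bundle can be twisted together with the functions if and only if it is flat. The proofs rest on a characterization of the twist deformations of an arbitrary algebra by matrix representations. It also shows that, up to equivalence, all formal deformations of equidimensional affine Cohen--Macaulay algebras and of linear orbifold algebras come from twists on a bialgebra.
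\end{abstract}

\section{Introduction}

This paper determines which formal deformations come from Drinfel'd twists. We first explain the question and state the results. Then we compare them with earlier work and fix the notation.

\subsection*{Twist Star Products and their Obstructions}

Suppose that $\A$ is a module algebra over a Hopf algebra or bialgebra $H$. A Drinfel'd twist $\F\in(H\otimes H)[[\hbar]]$ deforms the product $\mu$ of $\A$ into
\begin{equation}\label{eq:twistproduct}
a\star_\F b=\mu\big(\F^{-1}\rhd(a\otimes b)\big).
\end{equation}
The construction is due to Drinfel'd \cite{Dr} for enveloping algebras and to Giaquinto and Zhang \cite{GZ} for bialgebras. Its advantage is that $H$ and all equivariant modules are deformed along with $\A$. Twisted differential geometry is built on this fact \cite{ADMW,We}. Since every Poisson manifold has a star product \cite{Ko}, one would like to know which star products are of the form \eqref{eq:twistproduct}.

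If $H=\mathscr{U}\mathfrak{g}$ for a Lie algebra acting by real vector fields, there are severe restrictions. Bieliavsky, Esposito, Waldmann and Weber \cite{BEWW} proved that a compact connected symplectic manifold with such a star product is homogeneous, and they excluded the $2$-sphere and all surfaces of genus $g>1$. D'Andrea and Weber \cite{DW} showed that in the symplectic case no equivariant line bundle can have non-trivial Chern class. Chapter~3 of Weber's thesis \cite{We} presents both obstructions. These results concern enveloping algebras. For general Hopf algebras the question has, to our knowledge, remained open. Vassilevich \cite[Sec.~4]{Va} records that no twist representation of a generic star product is known.

\subsection*{Twists on Noncocommutative Hopf Algebras}

Our main result answers the question and classifies the twists. A Hopf algebra is \emph{connected} if its coradical is one-dimensional, as is the case for $\mathscr{U}\mathfrak{g}$.

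\begin{theorem*}[Theorem~\ref{thm:main}]
For every manifold $M$ there is a connected Hopf algebra $\HH_M$, acting on $\Cinf(M)$ by differential operators and having the vector fields as its primitive elements, with the following properties.
\begin{enumerate}
\item[i.)] Every star product on $M$ equals $\star_\F$ for a Drinfel'd twist $\F$ on $\HH_M$.
\item[ii.)] The assignment $\F\mapsto\star_\F$ induces a bijection from gauge classes of twists on $\HH_M$ to equivalence classes of star products on $M$.
\end{enumerate}
\end{theorem*}

The twist satisfies the cocycle condition exactly, and each of its coefficients is a finite sum of tensors over the ground field. The theorem applies in particular to the sphere, the surfaces of higher genus and the complex projective spaces. The twist can even be chosen independently of the manifold: for each $d$ there is a single twist which induces every natural star product in dimension at most $d$ (Corollary~\ref{cor:universal}).

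Next we ask how much geometry can be twisted together with the functions. It turns out that a vector bundle or the de Rham complex can be twisted as soon as it can be deformed by bidifferential operators.

\begin{theorem*}[Theorems~\ref{thm:bundle} and \ref{thm:forms}, Corollary~\ref{cor:flat}]
Every differential deformation of a vector bundle as a bimodule over a star product is isomorphic to a twist deformation. For a symplectic star product, a vector bundle is equivariant for some Hopf algebra with a twist inducing this product if and only if it admits a flat connection. Every differential deformation of the de Rham complex is induced by a twist on a Hopf algebra containing the operators $\dd$, $\mathrm{i}_X$ and $\mathscr{L}_X$ of the Cartan calculus.
\end{theorem*}

Thus the obstruction of \cite{BEWW} disappears for general Hopf algebras, while that of \cite{DW} survives and is sharp. All of this follows from a criterion for arbitrary algebras. It is stated in terms of \emph{matrix models} (Definition~\ref{def:model}), which are certain representations of the deformed algebra by finite matrices over the undeformed one.

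\begin{theorem*}[Theorems~\ref{thm:criterion} and \ref{thm:finite}]
A formal deformation of an algebra over a field is equivalent to a twist deformation by some bialgebra if and only if it has a matrix model modulo every power of $\hbar$. This holds for all formal deformations of an algebra which is free of finite rank over a central polynomial subalgebra.
\end{theorem*}

The criterion can fail (Example~\ref{ex:counter}). We also stress what is not claimed. All results are formal, and the Hopf algebras are infinite-dimensional. We do not equip them with triangular structures, so the braided Cartan calculus of \cite[Chap.~4]{We} does not become available for arbitrary star products. By Corollary~\ref{cor:flat}, no twist of a symplectic manifold can include the tangent bundle unless that bundle is flat.

\subsection*{Earlier Work}

Two weaker notions of twist have been used to reach more star products. Xu \cite{Xu} describes star products as twists of the Hopf \emph{algebroid} of differential operators, where tensor products are taken over $\Cinf(M)$. Beggs and Majid \cite{BM} drop the cocycle condition and obtain quasi-Hopf algebras. Twists on particular noncocommutative Hopf algebras appear in the work of Connes and Moscovici \cite{CM} on Rankin--Cohen brackets and of Witherspoon \cite{Wi} on crossed products.

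The idea of comparing two algebras through a universal bialgebra is not ours. Tambara \cite{Ta} showed that the comodule category of the universal coacting bialgebra of a finite-dimensional algebra of dimension greater than one is monoidally equivalent to chain complexes, whatever the product is. The finite-dimensional case of Theorem~\ref{thm:finite} is close to this. Building on \cite{RV}, Huang, Nguyen, Ure, Vashaw, Veerapen and Wang \cite{HNUVVW} proved that Koszul Artin--Schelter regular algebras with the same Hilbert series are cocycle twists of each other. These results need finite-dimensional algebras or graded components, which $\Cinf(M)$ does not have. We work instead with Sweedler's universal measuring bialgebra \cite[Chap.~VII]{Sw}, realized inside a cofree coalgebra as in \cite{BL}. The necessary finiteness comes from the action of a star product on jets, a device familiar from \cite{Fe,CFT}.

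\subsection*{Organization of the Paper}

Section~\ref{sec:bialgebra} describes the universal bialgebra, and Section~\ref{sec:criterion} proves the criterion and the uniqueness of twists. Star products are treated in Section~\ref{sec:star}, vector bundles and differential forms in Section~\ref{sec:geometry}. Section~\ref{sec:finite} contains the algebraic applications and is independent of the two sections before it.

\subsection*{Notation}

We work over a field $\K$, which is $\mathbb{R}$ or $\mathbb{C}$ whenever manifolds are involved, and we put $\K_k=\K[\hbar]/(\hbar^k)$. Unadorned tensor products are over $\K$, and linear maps are extended $\hbar$-linearly. Algebras are associative, with product $\mu$ and unit $\eta$. An \emph{action} of a bialgebra on an algebra is a left module algebra structure.

A \emph{formal deformation} of $\A$ is an associative product $\star=\sum_{j\geq0}\hbar^jC_j$ on $\A[[\hbar]]$ with $C_0=\mu$ and the same unit. The resulting algebra is denoted by $\A_\star$. An \emph{equivalence} of deformations is an algebra isomorphism $S=\id+\mathcal{O}(\hbar)$. A \emph{star product} on $M$ is a formal deformation of $\Cinf(M)$ in which each $C_j$ is a bidifferential operator of finite order.

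A \emph{twist} on a bialgebra $H$ is an element $\F=1\otimes1+\mathcal{O}(\hbar)$ of $(H\otimes H)[[\hbar]]$ with
\[
(\F\otimes1)(\Delta\otimes\id)(\F)=(1\otimes\F)(\id\otimes\Delta)(\F),
\qquad
(\epsilon\otimes\id)(\F)=1=(\id\otimes\epsilon)(\F).
\]
Twists $\F$ and $\F'$ are \emph{gauge equivalent} if $\F'=(g\otimes g)\F\Delta(g^{-1})$ for some $g=1+\mathcal{O}(\hbar)$ in $H[[\hbar]]$ with $\epsilon(g)=1$. In this case $g\,\rhd$ is an equivalence from $\star_\F$ to $\star_{\F'}$. We write $\Delta^{(n)}\colon H\to H^{\otimes n}$ for the iterated coproduct, with $\Delta^{(0)}=\epsilon$ and $\Delta^{(1)}=\id$.

\section{The Universal Bialgebra of an Algebra}\label{sec:bialgebra}

A bialgebra acting on $\A$ also acts on all tensor powers of $\A$. In this section we turn this around and build two bialgebras $\HH(\A)\subseteq\C(\A)$ from operators on the tensor powers. Only the smaller one respects the product of $\A$, but the larger one is needed to construct twists.

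Consider sequences $h=(h_n)_{n\geq0}$ with $h_n\in\End(\A)^{\otimes n}$, and view $h_n$ as an operator on $\A^{\otimes n}$. They form an algebra under $(hh')_n=h_nh'_n$. A finite sum $X=\sum_ih^i\otimes h'^i$ of tensor products of sequences is determined by its components $X_{p,q}=\sum_ih^i_p\otimes h'^i_q$.

Let $V$ be a finite-dimensional vector space with basis $(e_i)$ and dual basis $(e^i)$. A linear map $T\colon\A\otimes V\to V\otimes\A$ is the same as a matrix with entries $T_{ij}\in\End(\A)$, via $T(a\otimes e_j)=\sum_ie_i\otimes T_{ij}(a)$. For $\alpha\in V^*$ and $v\in V$ we define a sequence by
\begin{equation}\label{eq:coefficient}
[\alpha|T|v]_n=\sum_{i_0,\ldots,i_n}\alpha(e_{i_0})\;T_{i_0i_1}\otimes\cdots\otimes T_{i_{n-1}i_n}\;e^{i_n}(v).
\end{equation}
In words, one places $v$ to the right of $\A^{\otimes n}$, moves it to the left by $n$ applications of $T$, and applies $\alpha$.

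\begin{definition}
The set of all sequences \eqref{eq:coefficient} is denoted by $\C(\A)$. Let $\D\subseteq\End(\A)$ be a unital subalgebra and $G\subseteq\D$ a finite group of algebra automorphisms of $\A$. Then $\C(\D,G)$ is the subset obtained from upper triangular matrices with entries in $\D$ and diagonal entries in $G$.
\end{definition}

\begin{lemma}\label{lem:C}
$\C(\A)$ is a bialgebra with $\Delta(h)_{p,q}=h_{p+q}$ and $\epsilon(h)=h_0$, and $\C(\D,G)$ is a sub-bialgebra. Every sub-bialgebra of $\C(\D,G)$ is a pointed Hopf algebra with bijective antipode. It is connected if $G$ is trivial.
\end{lemma}

\begin{proof}
A sum of two sequences \eqref{eq:coefficient} is given by a block diagonal matrix, their product by the matrix with entries $T_{ij}T'_{i'j'}$, and the unit by the $1\times1$ matrix $\id$. If pairs of indices are ordered lexicographically, these operations preserve the conditions defining $\C(\D,G)$. Cutting \eqref{eq:coefficient} at the index $i_p$ gives
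\[
\Delta[\alpha|T|v]=\sum_l[\alpha|T|e_l]\otimes[e^l|T|v].
\]
So both subalgebras are closed under $\Delta$. The bialgebra axioms hold componentwise.

Let $T$ be as in the definition of $\C(\D,G)$ and put $t_{ij}=[e^i|T|e_j]$. Then $t_{ij}=0$ for $i>j$, and $t_{ii}=(T_{ii}^{\otimes n})_n$ is group-like. The spans of the $t_{ij}$ with $j-i\leq m$ form a coalgebra filtration, so its lowest term contains the coradical \cite[Lem.~5.3.4]{Mo}. Hence $\C(\D,G)$ is pointed with group of group-like elements $G$. The group-like elements of a sub-bialgebra form a submonoid of the finite group $G$, hence a group. A pointed bialgebra whose group-like elements are invertible has a bijective antipode \cite[Lem.~5.2.10, Cor.~5.2.11]{Mo}.
\end{proof}

We call a map $f\colon\A^{\otimes m}\to\A^{\otimes n}$ \emph{elementary} if it is of the form $\id^{\otimes p}\otimes\mu\otimes\id^{\otimes q}$ or $\id^{\otimes p}\otimes\eta\otimes\id^{\otimes q}$ with $p,q\geq0$.

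\begin{definition}
We put
\[
\HH(\A)=\{h\in\C(\A)\mid h_nf=fh_m\text{ for all elementary }f\colon\A^{\otimes m}\to\A^{\otimes n}\}
\]
and $\HH^c(\A)=\HH(\A)\cap\C(\End(\A),\{\id\})$.
\end{definition}

\begin{lemma}\label{lem:legs}
An element $X\in\C(\A)\otimes\C(\A)$ lies in $\HH(\A)\otimes\HH(\A)$ if
\[
X_{n,q}(f\otimes\id^{\otimes q})=(f\otimes\id^{\otimes q})X_{m,q}
\quad\text{and}\quad
X_{q,n}(\id^{\otimes q}\otimes f)=(\id^{\otimes q}\otimes f)X_{q,m}
\]
for all $q\geq0$ and all elementary $f\colon\A^{\otimes m}\to\A^{\otimes n}$.
\end{lemma}

\begin{proof}
Write $X=\sum_ih^i\otimes h'^i$ with linearly independent $h'^i$. The first condition says that $\sum_i(h^i_nf-fh^i_m)\otimes h'^i_q=0$ for all $q$. By linear independence each $h^i$ lies in $\HH(\A)$, so $X\in\HH(\A)\otimes\C(\A)$. In the same way $X\in\C(\A)\otimes\HH(\A)$. The intersection of these two subspaces is $\HH(\A)\otimes\HH(\A)$.
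\end{proof}

\begin{proposition}\label{prop:H}
\begin{enumerate}
\item[i.)] $\HH(\A)$ is a sub-bialgebra of $\C(\A)$, acting on $\A$ by $h\rhd a=h_1(a)$. The induced action of $h$ on $\A^{\otimes n}$ is $h_n$.
\item[ii.)] $\HH^c(\A)$ is a connected Hopf algebra, and its primitive elements are the derivations of $\A$.
\item[iii.)] If a bialgebra $H$ acts on $\A$, then $h\mapsto(\Delta^{(n)}(h)\,\rhd)_n$ is a bialgebra homomorphism $H\to\HH(\A)$. If $H$ is connected, its image lies in $\HH^c(\A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly $\HH(\A)$ is a subalgebra. If $f$ is elementary, so are $f\otimes\id^{\otimes q}$ and $\id^{\otimes q}\otimes f$. Hence Lemma~\ref{lem:legs} applies to $\Delta(h)$ for $h\in\HH(\A)$. By the definition of $\Delta$, the element $\Delta^{(n)}(h)$ acts as $h_n$, and the equations $h_1\mu=\mu h_2$ and $h_1\eta=\eta h_0$ are the module algebra axioms. This proves i.).

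An intersection of sub-bialgebras is a sub-bialgebra, so $\HH^c(\A)$ is a connected Hopf algebra by Lemma~\ref{lem:C}. A primitive element $h$ is determined by the derivation $h_1$. Conversely, a derivation $X$ is the first component of the primitive element $[e^1|T|e_2]$, where $T=\left(\begin{smallmatrix}\id&X\\0&\id\end{smallmatrix}\right)$. This proves ii.).

For iii.) choose a finite-dimensional subcoalgebra $V\subseteq H$ containing $h$ and put $T(a\otimes w)=w_{(1)}\otimes(w_{(2)}\rhd a)$. The sequence assigned to $h$ is $[\epsilon|T|h]$. It commutes with the elementary maps because $\A$ is a module algebra, and the assignment evidently respects the bialgebra structures. If $H$ is connected, the comodule $V$ has a flag with trivial one-dimensional quotients. In an adapted basis $T$ is triangular with diagonal entries $\id$.
\end{proof}

\section{Matrix Models and Drinfel'd Twists}\label{sec:criterion}

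We now characterize twist deformations. The twist will be a coboundary in $\C(\A)$ whose two legs happen to lie in $\HH(\A)$. We first identify the elements of $\C(\A)[[\hbar]]$ whose coboundary has this property, and then construct them from representations. Fix a formal deformation $\star$ of $\A$. For an elementary map $f$, let $f_\star$ be the map obtained by replacing $\mu$ with $\star$.

\begin{definition}[Intertwiner]
An intertwiner for $\star$ is an element $\Phi=1+\mathcal{O}(\hbar)$ of $\C(\A)[[\hbar]]$ such that $\epsilon(\Phi)=1$ and
\begin{equation}\label{eq:intertwiner}
\Phi_n\circ f_\star=f\circ\Phi_m
\end{equation}
for all elementary $f\colon\A^{\otimes m}\to\A^{\otimes n}$. An intertwiner of order $k$ is an element of $\C(\A)\otimes\K_k$ with the same properties modulo $\hbar^k$.
\end{definition}

Intertwiners are invertible, since they start with $1$. If $\Phi$ and $\Psi$ are intertwiners for $\star$, then $g=\Phi\Psi^{-1}$ commutes with all elementary maps. These maps do not involve $\hbar$, so every coefficient of $g$ lies in $\HH(\A)$. Conversely, if $g=1+\mathcal{O}(\hbar)$ has coefficients in $\HH(\A)$ and $\epsilon(g)=1$, then $g\Psi$ is again an intertwiner. The same holds in order $k$.

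\begin{proposition}\label{prop:twist}
Let $\B\subseteq\C(\A)$ be a sub-bialgebra and $\Phi\in\B[[\hbar]]$ an intertwiner for $\star$. Then
\begin{equation}\label{eq:F}
\F_\Phi=(\Phi\otimes\Phi)\,\Delta(\Phi^{-1})
\end{equation}
is a twist on $\B\cap\HH(\A)$, and $\Phi_1$ is an equivalence from $\star$ to $\star_{\F_\Phi}$.
\end{proposition}

\begin{proof}
Write $\F=\F_\Phi$. It is a twist on $\B$: both sides of the cocycle condition equal $\Phi^{\otimes3}\Delta^{(3)}(\Phi^{-1})$, and normalization follows from $\epsilon(\Phi)=1$. Its components are $\F_{p,q}=(\Phi_p\otimes\Phi_q)\Phi_{p+q}^{-1}$. Let $f\colon\A^{\otimes m}\to\A^{\otimes n}$ be elementary. Applying \eqref{eq:intertwiner} first to $f\otimes\id^{\otimes q}$ and then to $f$ gives
\[
\F_{n,q}(f\otimes\id^{\otimes q})
=(\Phi_n\otimes\Phi_q)(f_\star\otimes\id^{\otimes q})\Phi_{m+q}^{-1}
=(f\otimes\id^{\otimes q})\F_{m,q},
\]
and likewise for the second leg. By Lemma~\ref{lem:legs} each coefficient of $\F$ lies in $\HH(\A)^{\otimes2}\cap\B^{\otimes2}=(\B\cap\HH(\A))^{\otimes2}$. Finally,
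\[
\Phi_1(a\star b)=\mu\Phi_2(a\otimes b)=\mu\,(\F^{-1})_{1,1}\big(\Phi_1(a)\otimes\Phi_1(b)\big)=\Phi_1(a)\star_\F\Phi_1(b).\qedhere
\]
\end{proof}

It suffices to find intertwiners of every finite order, with no compatibility between the orders.

\begin{lemma}\label{lem:glue}
Let $\B\subseteq\C(\A)$ be a sub-bialgebra, and suppose that for every $k\geq1$ there is an intertwiner $\Psi^k\in\B\otimes\K_k$ of order $k$. Then there is an intertwiner $\Phi\in\B[[\hbar]]$. It can be chosen such that in addition
\begin{enumerate}
\item[i.)] $\Phi_1$ is the identity on every subspace of $\A$ on which all $\Psi^k_1$ are the identity;
\item[ii.)] $\Phi$ commutes with every element of $\C(\A)$ which commutes with all $\Psi^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct compatible intertwiners $\Phi^k\in\B\otimes\K_k$ of order $k$, starting from $\Phi^1=1$. Given $\Phi^k$, let $g\in\B[\hbar]$ be the polynomial of degree less than $k$ which is congruent to $\Phi^k(\Psi^{k+1})^{-1}$ modulo $\hbar^k$. Its coefficients lie in $\HH(\A)$, its constant term is $1$, and $\epsilon(g)=1$. Hence $\Phi^{k+1}=g\Psi^{k+1}$ is an intertwiner of order $k+1$ which reduces to $\Phi^k$. If $\Phi^k$ has the properties i.) and ii.), then $g$ has them modulo $\hbar^k$. It then has them exactly, since its degree is less than $k$, and so does $\Phi^{k+1}$. Let $\Phi$ be the limit of the $\Phi^k$.
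\end{proof}

\begin{definition}[Matrix Model]\label{def:model}
A matrix model of order $k$ for $\star$ consists of a $\K_k$-module $V$ of finite dimension over $\K$, a left $\A_\star$-module structure on $V\otimes\A$, a $\K_k$-linear map $\alpha=\sum_{j<k}\hbar^j\alpha_j\colon V\to\K_k$ and a vector $v\in V$ with $\alpha(v)=1$, such that
\begin{enumerate}
\item[i.)] $\hbar$ acts as $\hbar\otimes\id$, and the left action commutes with right multiplication by $\A$;
\item[ii.)] $\alpha_0\otimes\id\colon V\otimes\A\to\A=\A_\star/\hbar\A_\star$ is left $\A_\star$-linear.
\end{enumerate}
The matrix of the model is the map $T(a\otimes w)=a\cdot(w\otimes1)$, where $a\in\A$ and $w\in V$.
\end{definition}

\begin{lemma}\label{lem:model}
For every matrix model of order $k$, the element $\Psi=\sum_{j<k}\hbar^j[\alpha_j|T|v]$ is an intertwiner of order $k$, and $\Psi_1(a)=(\alpha\otimes\id)(a\cdot(v\otimes1))$.
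\end{lemma}

\begin{proof}
The map $\Psi_n$ is the composition
\begin{equation}\label{eq:chain}
\A^{\otimes n}\xrightarrow{\ \id\otimes v\ }\A^{\otimes n}\otimes V\xrightarrow{\ T\ }\cdots\xrightarrow{\ T\ }V\otimes\A^{\otimes n}\xrightarrow{\ \alpha\otimes\id\ }\K_k\otimes\A^{\otimes n}.
\end{equation}
The formula for $T$ makes sense for $a\in\A_\star$, and $T(\hbar a\otimes w)=T(a\otimes\hbar w)=\hbar\,T(a\otimes w)$. As $\alpha$ is $\K_k$-linear, \eqref{eq:chain} therefore also computes the $\hbar$-linear extension of $\Psi_n$. The module axioms and condition i.) give
\[
T((a\star b)\otimes w)=(\id\otimes\mu)(T\otimes\id)\big(a\otimes T(b\otimes w)\big),
\qquad
T(1\otimes w)=w\otimes1.
\]
Inserting these identities into \eqref{eq:chain} yields \eqref{eq:intertwiner}. Condition ii.) reads $(\alpha_0\otimes\id)T(a\otimes w)=\alpha_0(w)a$, whence $[\alpha_0|T|v]=1$. Finally $\epsilon(\Psi)=\alpha(v)=1$.
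\end{proof}

Conversely, twists produce matrix models.

\begin{proposition}\label{prop:converse}
Let a bialgebra $H$ act on $\A$ and let $\F$ be a twist on $H$. Then $\star_\F$ has matrix models of all orders. Furthermore, there is an intertwiner $\Phi$ for $\star_\F$ such that $\F_\Phi$ is the image of $\F$ in $\HH(\A)^{\otimes2}[[\hbar]]$. If $H$ is connected, $\Phi$ has coefficients in $\C(\End(\A),\{\id\})$.
\end{proposition}

\begin{proof}
Put $J=\F^{-1}$ and $\Delta_J(h)=\Delta(h)J$. By the twist axioms $\Delta_J$ is coassociative with counit $\epsilon$. Moreover,
\begin{equation}\label{eq:measuring}
h\rhd(a\star_\F b)=\mu\big(\Delta_J(h)\rhd(a\otimes b)\big).
\end{equation}

\textbf{The models.} Fix $k$ and work modulo $\hbar^k$. Choose a basis $(h_\lambda)$ of $H$ and write $J=\sum_\lambda w_\lambda\otimes h_\lambda$ with $w_\lambda\in H\otimes\K_k$, almost all zero. Let $V$ be the $\K_k$-span of the $w_\lambda$. It contains $1=\sum_\lambda\epsilon(h_\lambda)w_\lambda$. Since $J=\Delta_J(1)$, coassociativity gives
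\[
\sum_\lambda\Delta_J(w_\lambda)\otimes h_\lambda=\sum_\lambda w_\lambda\otimes\Delta_J(h_\lambda).
\]
Comparing coefficients in the last factor shows $\Delta_J(V)\subseteq V\otimes H$. For $\Delta_J(w)=\sum w'\otimes w''$ we put
\[
a\cdot(w\otimes c)=\sum w'\otimes(w''\rhd a)c.
\]
By \eqref{eq:measuring} and coassociativity this is a left action of the twisted algebra, and condition i.) holds. Take $\alpha=\epsilon$ and $v=1$. Since $J=1\otimes1+\mathcal{O}(\hbar)$, every $w\in V$ is congruent to $\alpha_0(w)1$ modulo $\hbar$. This gives condition ii.).

If $H$ is connected, filter $V$ by the subspaces $V\cap\hbar^j(H\otimes\K_k)$. They are preserved by $\Delta_J$, which induces $\Delta$ on the successive quotients. These quotients are thus finite-dimensional $H$-comodules. Refining the filtration to a flag makes $T$ triangular with diagonal entries $\id$.

\textbf{The intertwiner.} Lemma~\ref{lem:model} produces from these models the sequence $\Phi_n=J^{(n)}\,\rhd$, where $J^{(n)}=\Delta_J^{(n)}(1)$. This formula is independent of $k$, so $\Phi$ is an intertwiner. From $\Delta_J^{(n)}(h)=\Delta^{(n)}(h)J^{(n)}$ we obtain
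\[
J^{(p+q)}=\big(\Delta_J^{(p)}\otimes\Delta_J^{(q)}\big)(J)=\big(\Delta^{(p)}\otimes\Delta^{(q)}\big)(J)\,\big(J^{(p)}\otimes J^{(q)}\big).
\]
Hence the image of $J$ is $\Delta(\Phi)(\Phi\otimes\Phi)^{-1}=\F_\Phi^{-1}$.
\end{proof}

We can now prove the general criterion.

\begin{theorem}\label{thm:criterion}
Let $\A$ be an algebra over a field.
\begin{enumerate}
\item[i.)] A formal deformation of $\A$ is equivalent to $\star_\F$ for a twist $\F$ on some bialgebra acting on $\A$ if and only if it has matrix models of all orders. One can then take the bialgebra $\HH(\A)$.
\item[ii.)] Two twists on $\HH(\A)$ induce equivalent deformations if and only if they are gauge equivalent. The same holds for $\HH^c(\A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Matrix models yield a twist on $\HH(\A)$ by Lemma~\ref{lem:model}, Lemma~\ref{lem:glue} and Proposition~\ref{prop:twist}. The converse follows from Proposition~\ref{prop:converse}, because a matrix model can be pulled back along an equivalence. This proves i.).

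For ii.) let $S$ be an equivalence from $\star_\F$ to $\star_{\F'}$. By Proposition~\ref{prop:converse} we have $\F=\F_\Phi$ and $\F'=\F_{\Phi'}$ for intertwiners $\Phi$ and $\Phi'$. Consider $\hat S=(S^{\otimes n})_n$. Modulo $\hbar^k$ it is given by \eqref{eq:chain} with $V=\K_k$, $v=1$, $\alpha=\id$ and $T(a\otimes p)=p\,S(a)$. In the basis $\hbar^{k-1},\ldots,1$ this matrix is triangular with diagonal entries $\id$. So $\hat S$ has coefficients in $\C(\End(\A),\{\id\})$, and $\Delta(\hat S)=\hat S\otimes\hat S$.

Now $\Phi'\hat S$ and $\Phi$ are both intertwiners for $\star_\F$. Therefore $g=\Phi'\hat S\Phi^{-1}$ has coefficients in $\HH(\A)$, and in $\HH^c(\A)$ if the twists live on $\HH^c(\A)$. Since $\hat S$ is group-like,
\[
\F'=\F_{\Phi'\hat S}=\F_{g\Phi}=(g\otimes g)\,\F\,\Delta(g^{-1}).
\]
The other implication was noted in the introduction.
\end{proof}

\section{Existence and Classification of Twists for Star Products}\label{sec:star}

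In this section $\A=\Cinf(M)$, and we define $\HH_M=\HH^c(\A)$. By Proposition~\ref{prop:H}, every action of a connected Hopf algebra on $\Cinf(M)$ factors through $\HH_M$. We obtain matrix models by letting a star product act on jets. Jet bundles need not be trivial, and we correct this by adding normal directions.

Embed $M$ into some $\mathbb{R}^N$, with normal bundle $\nu$ and the induced Riemannian metric. Write the points of $Y=M\times\nu$ as $(x',x,\xi)$ with $\xi\in\nu_x$. For $x\in M$ decompose $y\in\mathbb{R}^N$ as $y^\top+y^\perp\in T_xM\oplus\nu_x$. The map
\begin{equation}\label{eq:chart}
(y,x)\longmapsto\big(\exp_x(y^\top),\,x,\,y^\perp\big)
\end{equation}
is a diffeomorphism from a neighbourhood of $\{0\}\times M$ in $\mathbb{R}^N\times M$ onto a neighbourhood of $M_0=\{(x,x,0)\}$ in $Y$. We use it to regard $y_1,\ldots,y_N$ as functions on $Y$ near $M_0$.

Let $\G$ be the algebra of germs along $M_0$ of smooth functions on $Y$, and let $I$ be the ideal generated by the $y_i$. By Taylor's theorem $I$ is the vanishing ideal of $M_0$, and
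\begin{equation}\label{eq:taylor}
\G/I^l=\K[y]/(y)^l\otimes\A,
\end{equation}
where $\A$ enters as functions of $x$.

\begin{lemma}\label{lem:jets}
Every star product on $M$ has matrix models of all orders for which $T$ is triangular with diagonal entries $\id$ and $\Psi_1=\id$.
\end{lemma}

\begin{proof}
Let $\A_\star$ act on $\G[[\hbar]]$ from the left by $\star$-multiplication in the variable $x'$, treating $x$ and $\xi$ as parameters. Let $\A$ act from the right by multiplication with functions of $x$. The two actions commute.

Fix $k$. Let $\ell_j$ bound the order of $C_j$, and choose a positive integer $r$ with $rj>\ell_j$ for $1\leq j<k$. We give $y_i$ the weight $1$ and $\hbar$ the weight $r$, and filter $\G\otimes\K_k$ by
\[
W^m=\sum_{l+rj\geq m}\hbar^jI^l.
\]
Let $f\in\A$. The operator $C_j(f,\cdot)$ lowers the $I$-adic order by at most $\ell_j$, so $\hbar^jC_j(f,\cdot)$ raises the weight for $j\geq1$. Also $f(x')-f(x)\in I$. Together this gives
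\begin{equation}\label{eq:raise}
f\cdot u-uf\in W^{m+1}\qquad\text{for all }u\in W^m.
\end{equation}
In particular $W^m$ is a sub-bimodule. By \eqref{eq:taylor},
\[
(\G\otimes\K_k)/W^{rk}=V\otimes\A,
\qquad
V=\K[y,\hbar]/(\text{monomials of weight at least }rk).
\]
The space $V$ is finite-dimensional. Let $v=1$ and let $\alpha\colon V\to\K_k$ be evaluation at $y=0$. Then $\alpha_0\otimes\id$ is the projection modulo $W^1$, which is left linear by \eqref{eq:raise}. So we have a matrix model. If the monomials are ordered by decreasing weight, \eqref{eq:raise} says that $T$ is upper triangular with diagonal entries $\id$. Finally $f\cdot1=f(x')$, because $f\star1=f$, and restriction to $y=0$ gives $\Psi_1(f)=f$.
\end{proof}

\begin{theorem}\label{thm:main}
The connected Hopf algebra $\HH_M$ acts on $\Cinf(M)$ by differential operators, and its primitive elements are the vector fields on $M$. Every star product on $M$ equals $\star_\F$ for a twist $\F$ on $\HH_M$. The assignment $\F\mapsto\star_\F$ induces a bijection from gauge classes of twists on $\HH_M$ to equivalence classes of star products on $M$.
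\end{theorem}

\begin{proof}
The primitive elements were determined in Proposition~\ref{prop:H}. Let $H_0\subseteq H_1\subseteq\cdots$ be the coradical filtration of $\HH_M$, so that $H_0=\K$. For $h\in H_m$ with $m\geq1$ one has $\Delta(h)-1\otimes h=\sum h'\otimes h''$ with $h''\in H_{m-1}$ \cite[Lem.~5.3.2]{Mo}. Therefore
\[
h\rhd(fu)-f(h\rhd u)=\sum(h'\rhd f)(h''\rhd u).
\]
By induction $h$ acts as a differential operator of order at most $m$. It follows that every twist on $\HH_M$ induces a star product, and that gauge equivalences induce equivalences by differential operators.

Given a star product $\star$, Lemmas~\ref{lem:jets}, \ref{lem:model} and \ref{lem:glue} provide an intertwiner $\Phi$ with coefficients in $\C(\End(\A),\{\id\})$ and $\Phi_1=\id$. By Proposition~\ref{prop:twist}, $\F_\Phi$ is a twist on $\HH_M$ which induces $\star$. Injectivity on gauge classes is Theorem~\ref{thm:criterion}~ii.).
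\end{proof}

Combined with Kontsevich's theorem \cite{Ko}, this identifies the gauge classes of twists on $\HH_M$ with the formal Poisson structures $\hbar\pi_1+\hbar^2\pi_2+\cdots$ on $M$ modulo formal diffeomorphisms. In particular, every Poisson manifold can be quantized by a twist.

\begin{example}
For $M=\mathbb{R}^N$ there are no normal directions and $x'=x+y$. Let $\star_x$ be the product in the variable $y$ obtained by translating $\star$ by $x$. The intertwiner is
\[
\Phi_n(f_1\otimes\cdots\otimes f_n)(x_1,\ldots,x_n)
=f_1(x_1+y)\star_{x_1}\big(f_2(x_2+y)\star_{x_2}(\cdots f_n(x_n+y))\big)\Big|_{y=0},
\]
so \eqref{eq:F} is a closed formula for the twist. For the Moyal product $\mu\circ\exp(\hbar\pi^{ij}\partial_i\otimes\partial_j)$ one finds $\Phi_n=\exp(\hbar\sum_{p<q}\pi^{ij}\partial_i^{(p)}\partial_j^{(q)})$, where the superscripts indicate tensor factors. This gives back the Abelian twist $\F=\exp(-\hbar\pi^{ij}\partial_i\otimes\partial_j)$.
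\end{example}

\begin{remark}
The following elements illustrate how $\HH_M$ differs from an enveloping algebra. Let $X_i,Y_i$ be vector fields such that the bivector field $\sum_iX_i\wedge Y_i$ vanishes. The operator $Z=\frac12\sum_iX_iY_i$ satisfies
\[
Z(fu)=Z(f)u+fZ(u)+\sum_iX_i(f)Y_i(u).
\]
Consider the triangular matrix with diagonal $\id$, first row $(\id,X_1,X_2,\ldots,Z)$, last column $(Z,Y_1,Y_2,\ldots,\id)$ and zeros elsewhere. Its corner coefficient is an element $z\in\HH_M$ with
\[
\Delta(z)=z\otimes1+1\otimes z+\sum_iX_i\otimes Y_i.
\]
The last term need not be symmetric, as $\partial_x\otimes x\partial_x$ shows. So a relation which holds only over $\Cinf(M)$ becomes a coboundary in $\HH_M$. In an enveloping algebra no non-zero skew-symmetric tensor is a coboundary, which is the source of the classical Yang--Baxter equation used in \cite{BEWW}.
\end{remark}

A star product is called \emph{natural} if each $C_j$ has order at most $j$ in each argument \cite{GR}. Fedosov's star products are examples.

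\begin{corollary}\label{cor:universal}
For every $d$ there are a connected Hopf algebra $H_d$ and a twist $\F_d$ on $H_d$ with the following property. For every natural star product $\star$ on a manifold $M$ of dimension at most $d$, there is an action of $H_d$ on $\Cinf(M)$ such that $\star=\star_{\F_d}$.
\end{corollary}

\begin{proof}
By Whitney's theorem it suffices to consider the set of all pairs $(M_\lambda,\star_\lambda)$ in which $M_\lambda$ is a submanifold of $\mathbb{R}^{2d+1}$ and $\star_\lambda$ is natural. Let $\A=\prod_\lambda\Cinf(M_\lambda)$, with the componentwise deformation. In the proof of Lemma~\ref{lem:jets} we may take $r=2$ for all $\lambda$, so that $V$, $\alpha$ and $v$ depend only on $k$. Since $V$ is finite-dimensional, the product of these models is a matrix model for $\A$. Its matrix is triangular with diagonal $\id$ and has entries in $\D=\prod_\lambda\End(\Cinf(M_\lambda))$. Lemmas~\ref{lem:model} and \ref{lem:glue} and Proposition~\ref{prop:twist} give a twist $\F_d$ on $H_d=\HH(\A)\cap\C(\D,\{\id\})$ inducing the deformation of $\A$. As $H_d$ acts through $\D$, it acts on each factor of $\A$.
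\end{proof}

The same proof works for any prescribed sequence of bounds on the orders of the $C_j$.

\section{Vector Bundles and Cartan Calculi}\label{sec:geometry}

The Hopf algebra $\HH_M$ acts on functions only. We now apply the criterion to larger algebras, in order to include sections of a vector bundle and differential forms. We keep the notation of Section~\ref{sec:star}.

Let $E\to M$ be a vector bundle. A \emph{differential bimodule deformation} of $E$ over $\star$ is an $\A_\star$-bimodule structure $\bullet$ on $\Gamma^\infty(E)[[\hbar]]$ which deforms the pointwise actions by bidifferential operators of finite order. If $H$ acts on $\A$, we call $E$ \emph{equivariant} if $\Gamma^\infty(E)$ is an $H$-module and
\[
h\rhd(fs)=(h_{(1)}\rhd f)(h_{(2)}\rhd s),\qquad h\rhd(sf)=(h_{(1)}\rhd s)(h_{(2)}\rhd f).
\]
A twist $\F$ then deforms both actions as in \eqref{eq:twistproduct}. We denote the resulting bimodule by $\Gamma^\infty(E)_\F$.

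\begin{theorem}\label{thm:bundle}
Let $\bullet$ be a differential bimodule deformation of $E$ over a star product $\star$. Then there are a connected Hopf algebra $H$ acting on $\Cinf(M)$, for which $E$ is equivariant, and a twist $\F$ on $H$, such that $\star_\F=\star$ and $\Gamma^\infty(E)_\F\cong(\Gamma^\infty(E)[[\hbar]],\bullet)$ as $\A_\star$-bimodules.
\end{theorem}

\begin{proof}
Consider the algebra $\A_E=\A\oplus\Gamma^\infty(E)$ in which the product of two sections is zero. The pair $(\star,\bullet)$ is a formal deformation of $\A_E$. We extend the models $P=V\otimes\A$ of Lemma~\ref{lem:jets} to $\A_E$, choosing $r$ such that $rj$ also exceeds the orders of the $j$-th coefficients of $\bullet$ for $1\leq j<k$.

Let $\G_E$ be the space of germs along $M_0$ of sections of the pullback of $E$ under $x'$. The operations $\bullet$ act in the variable $x'$. Filter $\G_E\otimes\K_k$ by weight as before, and let $P_E$ be its quotient by the elements of weight at least $rk$.

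Choose a connection on $E$. For $s\in\Gamma^\infty(E)$ let $\tilde s\in\G_E$ be obtained by parallel transport of $s(x)$ to $x'$ along $t\mapsto\exp_x(ty^\top)$. Since $x$ is a parameter for $\bullet$, the formula $\tau(u\otimes s)=u\bullet\tilde s$ defines a map
\[
\tau\colon V\otimes\Gamma^\infty(E)=P\otimes_\A\Gamma^\infty(E)\longrightarrow P_E.
\]
It is left $\A_\star$-linear and right $\A$-linear. It differs from the filtered isomorphism $u\otimes s\mapsto u\tilde s$ by a map which raises the weight, so it is a filtered isomorphism too.

Let $\A_\star$ act on $V\otimes\A_E=P\otimes_\A\A_E$ through $P$. Let a section $s$ act by zero on $V\otimes\Gamma^\infty(E)$, and on $u\in P$ by
\[
s\cdot u=\tau^{-1}\big(s(x')\bullet u\big)\in V\otimes\Gamma^\infty(E).
\]
Left linearity of $\tau$ and the bimodule axioms give $f\cdot(s\cdot u)=(f\bullet s)\cdot u$ and $s\cdot(f\cdot u)=(s\bullet f)\cdot u$. So we have a left action of the deformed algebra, and it commutes with right multiplication by $\A_E$. Since $s(x')-\tilde s$ vanishes on $M_0$, the estimate \eqref{eq:raise} holds for sections as well as for functions.

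We obtain a matrix model whose matrix is triangular with diagonal $\id$ and has entries in $\D=\End(\A)\times\End(\Gamma^\infty(E))$. Its $\Psi_1$ is the identity on $\A$. By Lemmas~\ref{lem:model} and \ref{lem:glue} and Proposition~\ref{prop:twist} there are a twist $\F$ on $H=\HH(\A_E)\cap\C(\D,\{\id\})$ and an equivalence $\Phi_1=\id\oplus S$ from $(\star,\bullet)$ to the twisted product of $\A_E$. The action of $H$ preserves both summands, so $E$ is equivariant, $\star_\F=\star$, and $S$ is the required isomorphism.
\end{proof}

\begin{corollary}\label{cor:flat}
Let $\star$ be a star product on a symplectic manifold $M$ and $E\to M$ a vector bundle. The following are equivalent.
\begin{enumerate}
\item[i.)] There is a Hopf algebra acting on $\Cinf(M)$, for which $E$ is equivariant, with a twist inducing $\star$.
\item[ii.)] $E$ admits a flat connection.
\end{enumerate}
For a complex line bundle this means that its first Chern class vanishes in real cohomology.
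\end{corollary}

\begin{proof}
If $E$ is flat, it has trivializations with locally constant transition functions. Multiplying the components of a section with $\star$ gives a differential bimodule deformation, and Theorem~\ref{thm:bundle} applies.

The converse is the standard semiclassical argument for bimodules, see \cite{Bu}. In $\Gamma^\infty(E)_\F$ put $\nabla_fs=\hbar^{-1}(f\bullet s-s\bullet f)|_{\hbar=0}$, and let $\{\cdot,\cdot\}$ be the first order of the $\star$-commutator. The Leibniz and Jacobi identities for commutators give
\[
\nabla_{fg}=f\nabla_g+g\nabla_f,\qquad
\nabla_f(gs)=\{f,g\}s+g\nabla_fs,\qquad
[\nabla_f,\nabla_g]=\nabla_{\{f,g\}}.
\]
By the first identity, $(\nabla_fs)(x)$ depends on $f$ only through $\dd_xf$. The bracket is non-degenerate, so by the second identity $\nabla_f$ is the derivative along $\{f,\cdot\}$ for a linear connection on $E$. The third identity says that this connection is flat.
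\end{proof}

We turn to differential forms. A \emph{differential deformation of the de Rham complex} is a formal deformation $\star$ of $(\Omega^\bullet(M),\wedge)$ by degree-preserving bidifferential operators of finite order, for which $\dd$ is a graded derivation. Such deformations exist only for special Poisson structures \cite{Ha}. The twisted calculi of \cite{ADMW,We} provide examples.

Let $\sigma=(-1)^{\deg}$ be the parity automorphism and $G=\{\id,\sigma\}$. By Lemma~\ref{lem:C},
\[
\HH_M^\Omega=\HH(\Omega^\bullet(M))\cap\C(\End(\Omega^\bullet(M)),G)
\]
is a pointed Hopf algebra. It contains $\sigma$ as a group-like element and every even derivation, such as $\deg$ or $\mathscr{L}_X$, as a primitive element. An odd derivation $D$, such as $\dd$ or $\mathrm{i}_X$, defines the corner coefficient of $\left(\begin{smallmatrix}\sigma&D\\0&\id\end{smallmatrix}\right)$. This element, again written $D$, satisfies $\Delta(D)=D\otimes1+\sigma\otimes D$. The relations of the Cartan calculus hold on all tensor powers of $\Omega^\bullet(M)$, so they hold in $\HH_M^\Omega$.

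\begin{theorem}\label{thm:forms}
Every differential deformation of the de Rham complex of $M$ equals $\star_\F$ for a twist $\F$ on $\HH_M^\Omega$ which commutes with $\Delta(\dd)$, $\Delta(\sigma)$ and $\Delta(\deg)$.
\end{theorem}

\begin{proof}
We repeat the proof of Lemma~\ref{lem:jets} with the algebra $\G^\bullet$ of germs along $M_0$ of differential forms on $Y$. Locally, a form on $Y$ is a sum of terms $\beta\wedge\gamma$, where $\gamma$ is a product of coordinate differentials on $\nu$ and $\beta$ is a form in $x'$ depending on the parameters $x,\xi$. For $\omega\in\Omega^\bullet(M)$ put $\omega\cdot(\beta\wedge\gamma)=(\omega\star\beta)\wedge\gamma$. This is independent of the coordinates, since changing them multiplies by functions of the parameters. It is a left action of the deformed algebra which commutes with right multiplication by forms in $x$, and
\begin{equation}\label{eq:leibniz}
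\dd(\omega\cdot u)=\dd\omega\cdot u+\sigma(\omega)\cdot\dd u.
\end{equation}

Let $I\subseteq\G^\bullet$ be the ideal generated by the $y_i$ and $\dd y_i$. It is the kernel of the restriction to $M_0$, and its powers are preserved by $\dd$. The coefficients of a form in $I^l$ vanish on $M_0$ to order at least $l-N$. Hence $C_j(\omega,\cdot)$ lowers the $I$-adic order by at most $\ell_j+N$. Choose $r$ with $rj>\ell_j+N$ for $1\leq j<k$, and give $y_i$ and $\dd y_i$ the weight $1$ and $\hbar$ the weight $r$.

The quotient of $\G^\bullet\otimes\K_k$ by the elements of weight at least $rk$ is the tensor product of complexes $V\otimes\Omega^\bullet(M)$, where $V$ is the corresponding finite-dimensional quotient of $\K[y,\hbar]\otimes\Lambda[\dd y]$. The pullbacks of $\omega$ under $x'$ and $x$ differ by an element of $I$. So for every monomial $e\in V$,
\[
\omega\cdot(e\otimes1)=e\otimes\sigma^{\deg e}(\omega)+\text{terms of higher weight}.
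\]
Let $v=1$ and let $\alpha$ set $y$ and $\dd y$ to zero. We obtain a matrix model with $\Psi_1=\id$ whose matrix is triangular with diagonal entries in $G$.

By \eqref{eq:leibniz}, $T$ is a chain map of degree zero, and so are $v$ and $\alpha$. By \eqref{eq:chain} the same is true for each $\Psi_n$. This means that $\Psi$ commutes with $\dd$, $\sigma$ and $\deg$. Lemma~\ref{lem:glue} gives an intertwiner $\Phi$ with $\Phi_1=\id$ which commutes with these three elements. Then both $\Phi\otimes\Phi$ and $\Delta(\Phi)$ commute with their coproducts, and Proposition~\ref{prop:twist} finishes the proof.
\end{proof}

Consequently every such deformation carries a twisted Cartan calculus. The operators $\dd$, $\mathrm{i}_X$ and $\mathscr{L}_X$ satisfy the classical commutation relations and obey Leibniz rules with respect to $\star$ governed by the coproduct $\F\Delta(\cdot)\F^{-1}$. The Leibniz rule of $\dd$ is undeformed.

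\section{Algebras which are Finite over their Center}\label{sec:finite}

In this last section $\K$ is an arbitrary field and no differentiability is assumed. We verify the criterion for a large class of algebras and then show that it can fail.

\begin{theorem}\label{thm:finite}
Suppose that $\A$ contains a central polynomial subalgebra $R=\K[x_1,\ldots,x_d]$ over which it is free of finite rank. Then $\F\mapsto\star_\F$ induces a bijection from gauge classes of twists on $\HH(\A)$ to equivalence classes of formal deformations of $\A$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:criterion} we have to find a matrix model of order $k$ for a given deformation $\star$. The element $1$ is non-zero in every fibre of the $R$-module $\A$. So $\A/R$ is projective, and hence free by the Quillen--Suslin theorem. Thus $\A$ has a finite $R$-basis $(b_s)$ with $b_1=1$.

In the algebra $\Q=(\A_\star/\hbar^k\A_\star)\otimes\A$ put
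\[
u_i=x_i\otimes1-1\otimes x_i,\qquad c_1=1,\qquad c_s=b_s\otimes1-1\otimes b_s\quad(s>1).
\]
The $u_i$ are central modulo $\hbar$ and commute with $1\otimes\A$. Write $u^\gamma=u_1^{\gamma_1}\cdots u_d^{\gamma_d}$. Modulo $\hbar$, the $c_su^\gamma$ arise from the $b_sx^\gamma\otimes1$ by a unitriangular change of basis. Hence the elements $\hbar^jc_su^\gamma$ with $j<k$ form a basis of $\Q$ as a right $\A$-module. Give them the weight $2j+|\gamma|$, and let $W^m$ be the $\A$-span of those of weight at least $m$.

Let $U^l$ be the $\K$-span of the words of length $l$ in the $u_i$. We claim that
\begin{equation}\label{eq:pbw}
\hbar^j\Q U^l\subseteq W^{2j+l},
\end{equation}
and we prove this by descending induction on $j$, the case $j\geq k$ being trivial. Expand an element of $\Q$ in the basis. The terms divisible by $\hbar$ are covered by the induction hypothesis. It remains to treat $\hbar^jc_sw(1\otimes a)$ for a word $w$ of length $L\geq l$. We have $[u_i,u_{i'}]\in\hbar\Q$ and $u_i\Q\subseteq\Q u_i+\hbar\Q$. Therefore $w$ differs from an ordered monomial of length $L$ by an element of
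\[
\sum_{t=0}^{L-2}\hbar^{t+1}\Q U^{L-2-t}.
\]
The ordered monomial contributes to $W^{2j+L}$ by definition, and the remainder does so by the induction hypothesis. This proves \eqref{eq:pbw}.

It follows that $W^m=\sum_{2j+l\geq m}\hbar^j\Q U^l$ is a left ideal. So $\Q/W^{2k}=V\otimes\A$ is an $\A_\star$-$\A$-bimodule, where $V$ is spanned by the finitely many basis elements of weight less than $2k$. Let $v=1$. Let $\alpha\colon V\to\K_k$ send $\hbar^j$ to $\hbar^j$ and all other basis elements to zero. Then $\alpha_0\otimes\id$ is induced by reduction modulo $\hbar$ followed by $\mu\colon\A\otimes\A\to\A$, because this map kills every basis element except $1$. It is therefore left $\A_\star$-linear, and we have a matrix model.
\end{proof}

\begin{example}
Theorem~\ref{thm:finite} applies to the following algebras.
\begin{enumerate}
\item[i.)] All finite-dimensional algebras, with $d=0$.
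\item[ii.)] All equidimensional finitely generated commutative Cohen--Macaulay algebras. They are projective, hence free, over a Noether normalization. This includes singular hypersurfaces, with their commutative and noncommutative deformations.
\item[iii.)] The orbifold algebras $\K[x_1,\ldots,x_d]\rtimes\Gamma$ for finite $\Gamma\subseteq\mathrm{GL}_d(\K)$, with $R$ generated by a homogeneous system of parameters of the invariants. In particular, every formal one-parameter family of symplectic reflection algebras \cite{EG} deforming such an algebra is equivalent to a twist deformation.
\end{enumerate}
\end{example}

\begin{example}\label{ex:counter}
Let $W=t\K[t]$ and $\A=\K\oplus W$, where the product of any two elements of $W$ is declared to be zero. Setting $w\star w'=\hbar\,ww'$, with the product of polynomials on the right, defines a formal deformation. Suppose it were equivalent to a twist deformation. Comparing first orders would give finitely many linear maps $D_i,D'_i,S\colon\A\to\A$ with
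\[
C_1(a,b)=\sum_iD_i(a)D'_i(b)+aS(b)-S(ab)+S(a)b.
\]
On a subspace $W_0\subseteq W$ of finite codimension all these maps take values in $W$. Then $C_1$ vanishes on $W_0\times W_0$. This is impossible, since $W_0\neq0$ and $\K[t]$ has no zero divisors.
\end{example}

\end{document}
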